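\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\Id{\text{\rm Id}}

\begin{document}

\title[A short proof of nonautonomous smooth linearization]{A Short Proof of Smooth Linearization for Difference Equations with a Nonuniform Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Dragi\v cevi\'c, Zhang and Zhang on global $C^1$ linearization of nonautonomous difference equations under spectral gap and band conditions. Each spectral component of the conjugacy is obtained directly, as the limit of a rescaled difference of two orbits. One shadowing lemma provides these orbits, their derivatives and the inverse of the conjugacy. The argument works in any Banach space and bounds the derivatives of the conjugacies and their inverses uniformly in time.
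\end{abstract}

\maketitle

{\footnotesize \sc MSC (2020):} 37C60; 37C15; 37D25.

\section{Introduction}

Smooth linearization asks for a differentiable change of variables that turns a dynamical system into its linear part. Sternberg (\cite{Stern}) constructed such changes of variables under nonresonance conditions. Hartman (\cite{Hart}) showed that a $C^{1,1}$ contraction of $\R^d$ needs no such condition for $C^1$ linearization, and Belitskii (\cite{Bel}) treated saddles under a nonresonance condition of order two; see also \cite{New,ZLZ}. In Banach spaces one restricts instead the widths of the spectral bands and the size of the gap around the unit circle. Results of this kind are due to ElBialy (\cite{ElB}), Rodrigues and Sol\`a-Morales (\cite{RS1,RS2}), and Zhang, Zhang and Jarczyk (\cite{ZZJ}).

Nonautonomous linearization began with Palmer (\cite{Pal73}). For the equation
\[
x_{m+1}=A_mx_m+f_m(x_m),\qquad m\in\Z,
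\]
with a nonuniform strong exponential dichotomy, Dragi\v cevi\'c, Zhang and Zhang (\cite[Theorem 2]{DZZ}) obtained global $C^1$ linearization under the spectral conditions of \cite{ZZJ}. They lift the equation to a map $F=\A+f$ of a sequence space and linearize $F$ in four stages. Invariant foliations are shown to be $C^1$ by means of \cite{CHT}, estimates from \cite{ZZJ} and the fiber contraction theorem. A theorem of Tan (\cite{Tan}) then splits $F$ into a contraction and an expansion. These are linearized locally by the result of \cite[Sections 5--7]{ZZJ}, which proceeds through partial linearizations. Finally, the local conjugacies are extended along fundamental domains. A recent addendum (\cite[Appendix A]{BDZ}) supplies a missing argument and adds derivative bounds near the origin, building on the same proof.

In this paper we replace the four stages by a formula. Let $[x,y]_i$ be the point whose orbit follows that of $x$ in the past and that of $y$ in the future, at the rates of the $i$-th spectral gap. Let the $k$-th gap be the one containing the unit circle, and put $s(x)=[x,0]_k$. For a contracting band with spectral projection $\pi_i$, the corresponding component of the conjugacy is
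\[
\Phi_i(x)=\lim_{n\to+\infty}\A^{-n}\pi_i\Big(F^n(s(x))-F^n\big([0,s(x)]_i\big)\Big).
\]
The expanding bands are symmetric. We never change coordinates, so every estimate concerns the original $C^{1,1}$ map and there is no induction over the bands. The identity $\Phi([x,y]_k)=\pi_-\Phi(x)+\pi_+\Phi(y)$ then shows that $\Phi=\sum_i\Phi_i$ is a global diffeomorphism. Beyond calculus, we use only the contraction principle, the inverse function theorem, the Riesz decomposition and the spectral radius formula.

Several ideas are borrowed. The lift to a sequence space is taken from \cite{DZZ}. The bracket is that of local product structure (\cite{Bowen}). We construct it by the Lyapunov--Perron method, as in shadowing theory (\cite{Pal88}) and, with weights, in \cite{Irwin,CHT}. The gap condition is exploited as in \cite[Section 3]{ZZJ}, by measuring a sequence and its derivative with different weights. Limits of rescaled iterates go back to Koenigs, and measuring a fast component from a slow invariant manifold goes back to \cite{Hart}; see also \cite{ElB,RS1,ZZJ}. Our contribution is to express both $\Phi$ and $\Phi^{-1}$ through brackets, so that a single lemma suffices. The H\"older exponents of $D\Phi$ studied in \cite{ZZJ} are not part of the theorem of \cite{DZZ} and are not considered here.

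Sections 2 and 3 contain the linear preliminaries. Section 4 states the theorem and reduces it to the autonomous case, which is proved in full in the Appendix.

\section{Nonuniform dichotomies and adapted norms}

Let $(A_m)_{m\in\Z}$ be invertible linear operators on $\R^d$. Denote by $\cA(m,n)$ their evolution operator, so that $\cA(n,n)=\Id$ and $\cA(m+1,n)=A_m\cA(m,n)$. The sequence has a \emph{nonuniform strong exponential dichotomy} if there are projections $P_m$ with $A_mP_m=P_{m+1}A_m$ and constants $0<\lambda\le\mu$, $\epsilon\ge0$, $C_0>0$ such that, for all $m,n\in\Z$,
\[
\|\cA(m+n,m)P_m\|\le C_0e^{\epsilon|m|}\rho_n,\qquad
\|\cA(m+n,m)Q_m\|\le C_0e^{\epsilon|m|}\rho_{-n}.
\]
Here $Q_m:=\Id-P_m$ and $\rho_n:=\max\{e^{-\lambda n},e^{-\mu n}\}$.

As in \cite{DZZ}, we fix norms $\|\cdot\|_m$ on $\R^d$ and a constant $C$ such that
\begin{equation}\label{norms}
\|x\|\le\|x\|_m\le Ce^{\epsilon|m|}\|x\|,\qquad
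C^{-1}\|x\|_m\le\|A_mx\|_{m+1}\le C\|x\|_m .
\end{equation}
Any such norms will do. Since $e^{-\mu}\le\rho_{n+1}/\rho_n\le1$, the usual choice
\[
\|x\|_m:=\sup_{n\in\Z}\frac{\|\cA(m+n,m)P_mx\|}{\rho_n}
+\sup_{n\in\Z}\frac{\|\cA(m+n,m)Q_mx\|}{\rho_{-n}}
\]
satisfies \eqref{norms} with $C=\max\{2C_0,e^\mu\}$.

Let $Y_\infty$ be the Banach space of sequences $\mathbf x=(x_m)_{m\in\Z}$ in $\R^d$ with $\|\mathbf x\|_\infty:=\sup_m\|x_m\|_m<\infty$. By \eqref{norms}, the operator
\[
(\A\mathbf x)_m:=A_{m-1}x_{m-1}
\]
is bounded and invertible on $Y_\infty$. Let $E_m$ be the projection of $Y_\infty$ that keeps the $m$-th coordinate and annihilates the others. Then $\|E_m\|=1$ and $\A E_m=E_{m+1}\A$.

\section{Spectral gaps of $\A$}\label{secspec}

Except in Lemma~\ref{diag}, $\A$ may here be any bounded operator on a real Banach space $X$. Suppose that the spectrum of its complexification satisfies
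\begin{equation}\label{spec}
\begin{gathered}
\sigma(\A)\subset\bigcup_{i=1}^r\{z\in\mathbb C:a_i\le|z|\le b_i\},\\
0<a_1\le b_1<\dots<a_k\le b_k<1<a_{k+1}\le b_{k+1}<\dots<a_r\le b_r .
\end{gathered}
\end{equation}
The numbers used in \cite{DZZ} are those for which the inclusion is an equality; we need only the inclusion. The \emph{gap condition} is
\begin{equation}\label{gap}
a_{k+1}/b_k>\max\{b_r,a_1^{-1}\},
\end{equation}
and the \emph{band condition} is
\begin{equation}\label{band}
b_i/a_i<b_k^{-1}\quad(i\le k),\qquad b_i/a_i<a_{k+1}\quad(i>k).
\end{equation}

Conditions \eqref{spec}--\eqref{band} survive a slight enlargement of the intervals $[a_i,b_i]$, so we may and do assume that $\sigma(\A)$ lies in the open annuli. The Riesz decomposition gives bounded projections $\pi_1,\dots,\pi_r$ commuting with $\A$, with $\sum_i\pi_i=\Id$ and $\pi_i\pi_j=0$ for $i\ne j$, such that the spectrum of $\A$ on the range of $\pi_i$ lies in the $i$-th annulus. They are real because the annuli are invariant under complex conjugation. Put $\pi_{\le i}:=\sum_{j\le i}\pi_j$, define $\pi_{<i},\pi_{\ge i},\pi_{>i}$ likewise, and let $\pi_-:=\pi_{\le k}$, $\pi_+:=\pi_{>k}$. By the spectral radius formula, there are $K\ge1$ and $0<\theta<1$ such that
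\begin{equation}\label{rates}
\|\A^n\pi_{\le i}\|\le K(\theta b_i)^n,\qquad
\|\A^{-n}\pi_{\ge i}\|\le K(\theta/a_i)^n
\qquad(n\ge0,\ 1\le i\le r).
\end{equation}

\begin{lm}\label{diag}
For the operator $\A$ on $Y_\infty$, every $\pi_i$ commutes with every $E_m$.
\end{lm}

\begin{proof}
By \eqref{rates}, a vector $\mathbf x$ in the range of $\pi_i$ satisfies $\|\A^n\mathbf x\|_\infty=O(b_i^n)$ and $\|\A^{-n}\mathbf x\|_\infty=O(a_i^{-n})$ as $n\to+\infty$. These bounds characterize the range, because they imply $\pi_{>i}\mathbf x=\A^{-n}\pi_{>i}\A^n\mathbf x\to0$ and $\pi_{<i}\mathbf x=\A^n\pi_{<i}\A^{-n}\mathbf x\to0$. Since $\A^nE_m=E_{m+n}\A^n$, they pass from $\mathbf x$ to $E_m\mathbf x$. Thus $E_m$ preserves the ranges of all the $\pi_i$.
\end{proof}

Fix $1\le i<r$. A \emph{weight for the $i$-th gap} is a positive sequence $\omega=(\omega_n)_{n\in\Z}$ with
\[
\omega_0=1,\qquad b_i\le\omega_{n+1}/\omega_n\le a_{i+1}.
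\]
The smallest weight is $\nu_n:=\min\{b_i^n,a_{i+1}^n\}$. Let $\ell_\omega$ be the Banach space of sequences $q=(q_n)_{n\in\Z}$ in $X$ with $\|q\|_\omega:=\sup_n\|q_n\|/\omega_n<\infty$. Define
\[
G_n:=\begin{cases}\A^n\pi_{\le i},&n\ge0,\\-\A^n\pi_{>i},&n<0,\end{cases}
\qquad(\cG e)_n:=\sum_{l\in\Z}G_{n-1-l}\,e_l,\qquad L:=\frac{2K}{(1-\theta)b_1}.
\]

\begin{lm}\label{green}
Every weight satisfies $\sum_l\|G_{n-1-l}\|\,\omega_l\le L\omega_n$. For $e\in\ell_\omega$, the sequence $\cG e$ is the only solution in $\ell_\omega$ of $q_{n+1}=\A q_n+e_n$, $n\in\Z$.
\end{lm}

\begin{proof}
We have $\omega_l\le b_i^{l-n}\omega_n$ for $l\le n$ and $\omega_l\le a_{i+1}^{l-n}\omega_n$ for $l\ge n$. Hence \eqref{rates} gives $\|G_{n-l}\|\omega_l\le K\theta^{|n-l|}\omega_n$. Summing over $l$ and using $\omega_{n-1}\le\omega_n/b_1$, we get the inequality. The sequence $\cG e$ is a solution because $G_n-\A G_{n-1}$ is $\Id$ for $n=0$ and zero otherwise. If $q\in\ell_\omega$ solves the homogeneous equation, then $q_0=G_nq_{-n}-G_{-n}q_n$ for $n\ge1$. So $\|q_0\|\le2K\theta^n\|q\|_\omega\to0$, and $q=0$.
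\end{proof}

\section{Nonautonomous smooth linearization}

The following is \cite[Theorem 2]{DZZ}, with its last sentence added.

\begin{thm}\label{main}
Let $(A_m)_{m\in\Z}$ have a nonuniform strong exponential dichotomy, and let the operator $\A$ on $Y_\infty$ satisfy \eqref{spec}--\eqref{band}. There is $\eta>0$ with the following property. Let $f_m\colon\R^d\to\R^d$ be $C^1$ maps with $f_m(0)=0$, $Df_m(0)=0$ and
\begin{equation}\label{fm}
\|Df_{m-1}(x)\|\le\eta e^{-\epsilon|m|},\qquad
\|Df_{m-1}(x)-Df_{m-1}(y)\|\le Be^{-\epsilon|m|}\|x-y\|
\end{equation}
for some $B>0$ and all $m,x,y$. Then there are $C^1$ diffeomorphisms $h_m$ of $\R^d$ such that
\begin{equation}\label{conjm}
h_{m+1}\circ(A_m+f_m)=A_m\circ h_m,\qquad m\in\Z.
\end{equation}
Moreover, $h_m(0)=0$, $Dh_m(0)=\Id$, and for each $R>0$ there is $C_R$, independent of $m$, such that
\begin{equation}\label{unif}
\|Dh_m(x)v\|_m+\|D(h_m^{-1})(x)v\|_m\le C_R\|v\|_m
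\qquad(\|x\|_m\le R,\ v\in\R^d).
\end{equation}
\end{thm}

\begin{proof}
Put $(f(\mathbf x))_m:=f_{m-1}(x_{m-1})$. By \eqref{norms} and \eqref{fm},
\begin{align*}
\|Df_{m-1}(x)v\|_m&\le C\eta\|v\|_{m-1},\\
\|(Df_{m-1}(x)-Df_{m-1}(y))v\|_m&\le CB\|x-y\|_{m-1}\|v\|_{m-1}.
\end{align*}
The first bound shows that $f$ maps $Y_\infty$ into itself. The second shows that the coordinatewise derivative approximates $f(\mathbf x+\mathbf v)-f(\mathbf x)$ to within $CB\|\mathbf v\|_\infty^2$. Thus $f$ is differentiable, $\|Df\|\le C\eta$, and $Df$ is $CB$-Lipschitz. Also $f(0)=0$ and $Df(0)=0$.

For small $\eta$, Theorem~\ref{global} of the Appendix gives a diffeomorphism $\Phi$ of $Y_\infty$ with $\Phi\circ F=\A\circ\Phi$, where $F:=\A+f$. We have $F\circ E_m=E_{m+1}\circ F$. By Lemma~\ref{diag} and the last assertion of Theorem~\ref{global}, $\Phi$ commutes with every $E_m$, and hence so does $\Phi^{-1}$.

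Therefore $\Phi$ restricts to a $C^1$ diffeomorphism $h_m$ of the range of $E_m$, which is isometric to $(\R^d,\|\cdot\|_m)$, and $(\Phi(\mathbf x))_m=h_m(x_m)$. Coordinate $m+1$ of $\Phi\circ F=\A\circ\Phi$ is \eqref{conjm}. The remaining properties of $h_m$ are inherited from $\Phi$.
\end{proof}

It is \eqref{unif} that gives the theorem its content. For small $\eta$ each $A_m+f_m$ is a diffeomorphism, so \eqref{conjm} alone can be solved recursively from $h_0=\Id$, without any spectral condition. That solution degenerates in general. For example, let $d=1$ and $A_m=1/2$, and let $f_m(x)=cx$ for $|x|\ge1$ with small $c>0$. The recursion gives $h_m(0)=0$ and $h_m(1)=(1+2c)^{-m}\to0$ as $m\to+\infty$, which violates \eqref{unif}. Our proof gives the stronger property that the argument of \cite{DZZ} aims at: the $h_m$ together form a $C^1$ diffeomorphism of $Y_\infty$.

The proof is unchanged if $\R^d$ is replaced by a Banach space. It also covers a spectrum lying on one side of the unit circle and satisfying the corresponding half of \eqref{band}. In that case one adds to \eqref{spec} a very large or very small circle on the other side, and \eqref{gap} holds.

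\section*{Appendix: Global smooth linearization}

Call a map between Banach spaces \emph{regular} if it is $C^1$ and its derivative is bounded on every ball. Regular maps are bounded on balls, so their compositions are regular.

\begin{thm}\label{global}
Let $\A$ be a bounded operator on a real Banach space $X$ satisfying \eqref{spec}--\eqref{band}. There is $\eta>0$ with the following property. Let $F=\A+f$, where $f\colon X\to X$ is $C^1$, $f(0)=0$, $Df(0)=0$ and
\[
\|Df(x)\|\le\eta,\qquad\|Df(x)-Df(y)\|\le B\|x-y\|
\]
for some $B$ and all $x,y$. Then there is a regular bijection $\Phi\colon X\to X$ with regular inverse such that
\[
\Phi\circ F=\A\circ\Phi,\qquad\Phi(0)=0,\qquad D\Phi(0)=\Id.
\]
If linear operators $E_m$, $m\in\Z$, of norm at most $1$ commute with all $\pi_i$ and satisfy $F\circ E_m=E_{m+1}\circ F$, then they commute with $\Phi$.
\end{thm}

\begin{proof}
We keep the notation of Section~\ref{secspec}. For quantities depending on $n$ and on a point of a Banach space, $\alpha_n\lesssim\beta_n$ means that on each ball $\alpha_n\le c\beta_n$, with $c$ independent of $n$ and of the point.

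Take $\eta$ with $L\eta\le1/2$ and $\|\A^{-1}\|\eta\le1/2$. By the contraction principle and the inverse function theorem, $F$ is a $C^1$ diffeomorphism of $X$, and $\|D(F^{-1})-\A^{-1}\|\le\eta':=2\|\A^{-1}\|^2\eta$. Expanding the products given by the chain rule and bounding each power of $\A$ by \eqref{rates}, we get
\[
\|DF^n\|\le K(\theta b_r+K\eta)^n,\qquad
\|DF^{-n}\|\le K(\theta/a_1+K\eta')^n\qquad(n\ge0).
\]
By the gap condition \eqref{gap}, we can decrease $\eta$ so that
\begin{equation}\label{growth}
\|DF^n(x)\|\le K(a_{k+1}/b_k)^{|n|}\qquad(n\in\Z,\ x\in X).
\end{equation}
This fixes $\eta$. The construction rests on the next lemma, whose proof follows that of the theorem.

\begin{lm}\label{bracket}
Fix $1\le i<r$ and consider weights for the $i$-th gap. For $x,y\in X$, put $p_n:=F^n(x)$ if $n<0$ and $p_n:=F^n(y)$ if $n\ge0$.
\begin{enumerate}
\item[(a)] There is a point $z=:[x,y]_i$ such that $q_n:=p_n-F^n(z)$ satisfies
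\[
\|q_n\|\le2La_{i+1}\|x-y\|\,\nu_n\qquad(n\in\Z).
\]
For each weight $\omega$, it is the only point for which $q\in\ell_\omega$.
\item[(b)] Let $x,y$ be regular functions of a parameter in a Banach space $Z$, and let $\omega$ be a weight with $\nu_n\|Dp_n\|\lesssim\omega_n$. Then $z$ and all $q_n$ are regular, and $\|Dq_n\|\lesssim\omega_n$. At a parameter value where $x=y=0$,
\[
Dz=\pi_{\le i}Dx+\pi_{>i}Dy.
\]
\end{enumerate}
\end{lm}

The space $\ell_\omega$ is invariant under shifts and under changes of a single term. So the uniqueness in (a) gives
\begin{equation}\label{equiv}
[x,x]_i=x,\qquad F([x,y]_i)=[F(x),F(y)]_i.
\end{equation}

\medskip
{\bf Step 1. The central gap.}
Write $[x,y]:=[x,y]_k$ and put
\[
s(x):=[x,0],\qquad u(x):=[0,x].
\]
For $i=k$ and the parameter $(x,y)$, estimate \eqref{growth} gives
\[
\nu_n\|Dp_n\|\lesssim\begin{cases}a_{k+1}^n,&n\ge0,\\ b_k^n,&n<0.\end{cases}
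\]
The right side is a weight. By Lemma~\ref{bracket}, $[\cdot,\cdot]$ is regular on $X\times X$, with $Ds(0)=\pi_-$ and $Du(0)=\pi_+$.

For the pair $(x,0)$, with parameter $x$, we have $p_n=0$ and $q_n=-F^n\circ s$ when $n\ge0$. So the lemma applies with $\omega_n=b_k^n$. Likewise, it applies to $(0,x)$ with $\omega_n=a_{k+1}^n$. Hence
\begin{equation}\label{decay}
\begin{aligned}
\|F^n\circ s\|+\|D(F^n\circ s)\|&\lesssim b_k^n&&(n\ge0),\\
\|F^n\circ u\|+\|D(F^n\circ u)\|&\lesssim a_{k+1}^n&&(n<0).
\end{aligned}
\end{equation}

\medskip
{\bf Step 2. The conjugacy.}
Fix $1\le i\le r$. Define maps $w,z\colon X\to X$, a set of times $J$ and rates $\beta,\gamma$ by the table
\[
\begin{array}{c|ccccc}
 &w(x)&z(x)&J&\beta&\gamma\\ \hline
i\le k&s(x)&[0,s(x)]_i&\{n\ge0\}&b_k&b_i\\
i>k&u(x)&[u(x),0]_{i-1}&\{n<0\}&a_{k+1}&a_i
\end{array}
\]
and put $w_n:=F^n\circ w$, $z_n:=F^n\circ z$ for $n\in\Z$.

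In the bracket defining $z$, we have $p_n=w_n$ for $n\in J$ and $p_n=0$ otherwise. Thus $\|Dp_n\|\lesssim1$ by \eqref{decay}, and Lemma~\ref{bracket} applies with $\omega=\nu$. On $J$ we have $\nu_n=\gamma^n\le\beta^n$. So $z$ is regular and
\begin{equation}\label{two}
\|w_n\|+\|Dw_n\|+\|z_n\|\lesssim\beta^n,\qquad
\|w_n-z_n\|+\|Dw_n-Dz_n\|\lesssim\gamma^n
\end{equation}
for $n\in J$. Furthermore, $Dz(0)$ equals $\pi_{>i}\pi_-$ if $i\le k$ and $\pi_{<i}\pi_+$ if $i>k$. In both cases $\pi_iDz(0)=0$ and $\pi_iDw(0)=\pi_i$.

Consider the regular maps
\[
\phi_n:=\A^{-n}\pi_i(w_n-z_n).
\]
By \eqref{equiv}, $w$ and $z$ fix $0$ and commute with $F$. Therefore
\begin{equation}\label{phin}
\phi_n(0)=0,\qquad D\phi_n(0)=\pi_i,\qquad\phi_n\circ F=\A\circ\phi_{n+1}.
\end{equation}
Since $F=\A+f$,
\[
\phi_{n+1}-\phi_n=\A^{-n-1}\pi_i(f\circ w_n-f\circ z_n).
\]
As $Df$ is $B$-Lipschitz and vanishes at $0$, \eqref{two} gives, for $n\in J$,
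\[
\|D(f\circ w_n-f\circ z_n)\|
\le B\|w_n-z_n\|\,\|Dw_n\|+B\|z_n\|\,\|Dw_n-Dz_n\|
\lesssim(\beta\gamma)^n.
\]
Combining this with \eqref{rates}, we obtain
\[
\|D\phi_{n+1}-D\phi_n\|\lesssim
\begin{cases}(b_kb_i/a_i)^n,&i\le k,\ n\ge0,\\(a_{k+1}a_i/b_i)^n,&i>k,\ n<0.\end{cases}
\]
The band condition \eqref{band} says exactly that the right side is summable over $J$. Since $\phi_n(0)=0$, both $\phi_n$ and $D\phi_n$ converge uniformly on balls as $|n|\to\infty$ in $J$. The limit $\Phi_i:=\lim\phi_n$ is regular and takes values in the range of $\pi_i$. By \eqref{phin}, the map
\[
\Phi:=\Phi_1+\dots+\Phi_r
\]
satisfies $\Phi(0)=0$, $D\Phi(0)=\Id$ and $\Phi\circ F=\A\circ\Phi$.

Let $E_m$ be as in the statement. Then $F^n\circ E_m=E_{m+n}\circ F^n$ for $n\in\Z$, and differentiation at $0$ gives $\A^nE_m=E_{m+n}\A^n$. Since $\|E_{m+n}\|\le1$, the uniqueness in Lemma~\ref{bracket}(a) gives $[E_mx,E_my]_j=E_m[x,y]_j$ for every gap $j$. Hence $E_m$ commutes with $w$, $z$ and $\phi_n$, and so with $\Phi$.

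\medskip
{\bf Step 3. The inverse.}
The constant sequence $1$ is a weight for the central gap. So $[x,y]$ is the only point whose orbit stays at bounded distance from that of $x$ in the past and from that of $y$ in the future. Consequently,
\[
s([x,y])=s(x),\qquad u([x,y])=u(y),\qquad[s(x),u(x)]=x.
\]
By construction, $\pi_-\Phi(x)$ depends only on $s(x)$, and $\pi_+\Phi(x)$ only on $u(x)$. Therefore
\begin{equation}\label{hom}
\Phi([x,y])=\pi_-\Phi(x)+\pi_+\Phi(y).
\end{equation}
By the inverse function theorem, $\Phi$ maps a neighborhood $W$ of $0$ bijectively onto an open ball $V$ centered at $0$, and the inverse $g\colon V\to W$ is $C^1$ with bounded derivative.

Suppose that $\Phi(x)=\Phi(y)$. By \eqref{hom}, $\Phi(s(x))=\Phi(s(y))$, and hence $\Phi(F^n(s(x)))=\Phi(F^n(s(y)))$ for all $n$. For large $n$ both arguments lie in $W$ by \eqref{decay}, so $s(x)=s(y)$. Letting $n\to-\infty$, we get $u(x)=u(y)$ in the same way. Thus $x=[s(x),u(x)]=y$, and $\Phi$ is injective.

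Given an open ball $U\subset X$, use \eqref{rates} to choose $n$ such that $\A^n\pi_-U$ and $\A^{-n}\pi_+U$ lie in $V$. For $\xi\in U$ put
\[
\Psi(\xi):=\big[F^{-n}(g(\A^n\pi_-\xi)),\ F^n(g(\A^{-n}\pi_+\xi))\big].
\]
By Step 1, $\Psi$ is $C^1$ with bounded derivative. By \eqref{hom} and the conjugacy equation, $\Phi(\Psi(\xi))=\pi_-\xi+\pi_+\xi=\xi$. Since $U$ is arbitrary, $\Phi$ is onto and $\Phi^{-1}$ is regular.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bracket}]
(a) Let $\delta_{-1}:=1$ and $\delta_n:=0$ for $n\ne-1$, so that $p_{n+1}=F(p_n)+\delta_n(y-x)$. The sequence $z_n:=p_n-q_n$ is an orbit of $F$ if and only if
\[
q_{n+1}=\A q_n+f(p_n)-f(p_n-q_n)+\delta_n(y-x)\qquad(n\in\Z).
\]
For $q\in\ell_\omega$, Lemma~\ref{green} shows that this is equivalent to
\begin{equation}\label{LP}
q=\cG\big(f(p)-f(p-q)+\delta(y-x)\big),
\end{equation}
where the argument of $\cG$ is formed term by term. Since $L\eta\le1/2$, the right side is a $\frac12$-contraction of every $\ell_\omega$. As $\ell_\nu\subset\ell_\omega$, its fixed point does not depend on $\omega$. This fixed point satisfies $\|q\|_\nu\le2L\|y-x\|/\nu_{-1}=2La_{i+1}\|y-x\|$. Take $z:=y-q_0$.

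(b) Fix an open ball $U\subset Z$. By Lemma~\ref{green} and the Weierstrass test, $\cG$ also acts, with norm at most $L$, on the Banach space of sequences of continuous functions $e_n$ with $\sup_n\sup\|e_n\|/\omega_n<\infty$. The functions may take values in $X$ or in the space $\mathcal L(Z,X)$ of bounded operators. Solving \eqref{LP} in this space, for functions $U\to X$ and the weight $\nu$, we see that each $q_n$ is continuous.

To differentiate $q_n$ we use Hadamard's divided differences. For a $C^1$ map $\psi$, put
\[
\overline{D\psi}(v,v'):=\int_0^1D\psi(v+t(v'-v))\,dt.
\]
This is continuous in $(v,v')$, and $\psi(v')-\psi(v)=\overline{D\psi}(v,v')(v'-v)$. Define continuous functions of $(\xi,\xi')\in U\times U$ by
\begin{gather*}
M_n:=\overline{Df}(z_n(\xi),z_n(\xi')),\qquad N_n:=\overline{Df}(p_n(\xi),p_n(\xi')),\\
T_n:=(N_n-M_n)\,\overline{Dp_n}+\delta_n(\overline{Dy}-\overline{Dx}).
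\end{gather*}
Subtracting the equations \eqref{LP} at $\xi'$ and $\xi$, we find that $\Delta:=q(\xi')-q(\xi)\in\ell_\omega$ satisfies
\begin{equation}\label{diff}
\Delta=\cG\big(M\Delta+T(\xi'-\xi)\big).
\end{equation}

We have $\|M_n\|\le\eta$ and, by (a), $\|N_n-M_n\|\le B\sup_U\|q_n\|\lesssim\nu_n$. The hypothesis on $Dp_n$ therefore gives $\|T_n\|\lesssim\omega_n$. By the contraction principle, the linear equation
\[
S=\cG(MS+T)
\]
has a solution consisting of continuous maps $S_n\colon U\times U\to\mathcal L(Z,X)$ with $\|S_n\|\lesssim\omega_n$. Since \eqref{diff} has only one solution in $\ell_\omega$,
\[
q_n(\xi')-q_n(\xi)=S_n(\xi,\xi')(\xi'-\xi).
\]
Hence $q_n$ is $C^1$, with $Dq_n(\xi)=S_n(\xi,\xi)$ and $\|Dq_n\|\lesssim\omega_n$. In particular, $z=y-q_0$ is regular.

Finally, if $x(\xi)=y(\xi)=0$, then $p(\xi)=q(\xi)=0$, so $M=N=0$ at $(\xi,\xi)$. There $Dq_0=G_0(Dy-Dx)=\pi_{\le i}(Dy-Dx)$, and $Dz=Dy-Dq_0=\pi_{\le i}Dx+\pi_{>i}Dy$.
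\end{proof}

\end{document}
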